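\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Tb}{\overline{T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Heegner cycles and Griffiths groups over large fields]
{Heegner cycles and Griffiths groups of Kuga--Sato varieties over large fields}
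\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W/\Q$ be a Kuga--Sato variety of level $N\geq 5$ and even weight
$k\geq 4$. We show that the Griffiths group of $W$ has infinite rank over
the fixed field of every automorphism of $\Qb$. The same holds over the fixed
field of any finite set of automorphisms that fix a certain number field,
which depends only on $W$. We deduce that there is a smooth projective
threefold over $\Q$ whose Griffiths group has infinite rank over every field
of characteristic zero with finitely generated absolute Galois group.
\end{abstract}

\maketitle

Larsen \cite{Lar} has proposed that a field with a finitely generated
absolute Galois group always carries many points of abelian varieties.

\medskip
\noindent{\bf Conjecture.} Let $G$ be a topologically finitely generated
closed subgroup of $G_\Q=\Gal(\Qb/\Q)$. Then every nonzero abelian variety
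over the fixed field $\Qb^G$ has infinite rank over $\Qb^G$.
\medskip

Points of a Jacobian are cycles algebraically equivalent to zero. We consider
the same question for the homologically trivial cycles which are not.
For a smooth projective variety $X$ over a field $F$ of characteristic zero,
let $\Griff^j(X/\overline F)$ be the $\Q$-vector space of homologically
trivial cycles of codimension $j$ on $X_{\overline F}$, modulo algebraic
equivalence. Let $\Griff^j(X/F)$ be its subspace of Galois invariants. By
averaging, this is the span of the cycles defined over $F$. We call its
dimension the \emph{rank}.

\medskip
\noindent{\bf Problem.} Is there a smooth projective variety $X/\Q$ whose
Griffiths group has infinite rank over $\Qb^G$ for every $G$ as above?
\medskip

We have not seen this analogue of Larsen's conjecture stated in print. To our
knowledge no such variety was known, even for groups $G$ with one generator.
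The closest results are the following.
\begin{itemize}
\item For $G$ with one generator, the conjecture was proved by Im \cite{Im}
for elliptic curves over $\Q$, and by Im and Larsen \cite{IL1} for all abelian
varieties. For arbitrary $G$, Im and Larsen \cite{IL2} proved it for elliptic
curves.
\item Griffiths groups of infinite rank were found by Clemens \cite{Cl} over
$\mathbb C$, and by Schoen \cite{Sc1} over $\Qb$, on Kuga--Sato threefolds.
Schoen's method was carried to higher weights by Bertolini, Darmon,
Lilienfeldt and Prasanna \cite{BDLP} and by Lilienfeldt \cite{Li}. Their cycles
are defined over class fields of imaginary quadratic fields, which need not lie
in $\Qb^G$.
\end{itemize}

We answer the problem affirmatively, with $X$ a threefold. For each
Kuga--Sato variety $W$ of level $N\geq5$ and even weight $k\geq 4$, we prove
that the rank is infinite over $\Qb^\sigma$ for every $\sigma\in G_\Q$, and
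over $\Qb^G$ for every finitely generated $G$ contained in one fixed open
subgroup of $G_\Q$. We do not prove that $W$ itself has infinite rank for the
remaining groups $G$. The threefold is cut out of a restriction of scalars of
$W$.

The proofs in \cite{IL1,IL2} specialize algebraic families of points. Nothing
of this kind is available for us, since an algebraic family of cycles is
constant in the Griffiths group. We use Heegner cycles instead. We first find
one cycle whose $p$-adic Abel--Jacobi class is nonzero modulo $p$. Up to a
unit, this class is a norm from elementary abelian $p$-extensions of
arbitrarily large degree, and these can be chosen inside $\Qb^G$. An element
with nonzero norm modulo $p$ has linearly independent conjugates, so the rank
is at least the degree of the extension.

Several ingredients are borrowed. For a single $\sigma$, we take from
Im \cite{Im} the division into two cases according to the action of $\sigma$
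on imaginary quadratic fields, and the use of the dihedral relation. The
conditions on the auxiliary primes in Lemma~\ref{lem:prime} are also hers.
Elementary abelian $p$-extensions of quadratic fields were applied to Larsen's
conjecture by T.~and V.~Dokchitser \cite{DD}, and norm relations of Heegner
points were applied to finitely generated $G$ by Choi and Im \cite{CI}.
The norm relations for Heegner cycles are those of Nekov\'a\v r \cite{Ne}.
The detection of classes in Griffiths groups by arithmetic invariants goes
back to Bloch \cite{Bl}. Proposition~\ref{prop:nonzero} is a non-vanishing
statement of a known type, and its proof adapts the reduction arguments of
Cornut \cite{Co}, Howard \cite{Ho} and Schoen \cite{Sc2}.

\section{The main theorem}

We begin with the varieties and the cycles. Fix $N\geq5$ and $k=2r+2$ with
$r\geq1$. Let $Y=Y_1(N)$ be the fine moduli scheme of pairs $x=(E,P)$, where
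$E$ is an elliptic curve and $P$ is a point of order $N$. Let
$\pi:\mathcal E\to Y$ be the universal curve, and let $W^\circ$ be its
$2r$-fold fibre power over $Y$. By a \emph{Kuga--Sato variety} of level $N$
and weight $k$ we mean any smooth projective compactification $W/\Q$ of
$W^\circ_\Q$. It has dimension $2r+1$. We write $\Griff$ for $\Griff^{r+1}$,
and $G_F$ for $\Gal(\Qb/F)$.

The group $\Delta=\{\pm1\}^{2r}\rtimes S_{2r}$ acts on $W^\circ$ over $Y$.
Consider its character which is the product map on $\{\pm1\}^{2r}$ and the
sign on $S_{2r}$, and let $\epsilon\in\Z[1/(2r)!][\Delta]$ be the associated
idempotent. By the K\"unneth formula,
\[
\epsilon H^*(E^{2r})=\Sym^{2r}H^1(E)\subset H^{2r}(E^{2r}).
\]

Let $K\subset\Qb$ be imaginary quadratic, and suppose that $x=(E,P)\in Y(\Qb)$
has complex multiplication (CM) by $K$. We identify $\End(E)\otimes\Q$ with $K$
through its action on the Lie algebra. For $v\in K$, let $B_v\subset E\times E$
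be the elliptic subcurve whose tangent line has slope $v$. If $v\in\End(E)$,
this is the graph of $v$. The \emph{Heegner cycle}
\[
z(x,v)=\epsilon\,(B_v\times\cdots\times B_v)\qquad(r\text{ factors})
\]
lies in the fibre $E^{2r}$ over $x$ and has codimension $r+1$ in $W$. For
$\tau\in G_\Q$ we have
\begin{equation}\label{eq:gal}
\tau z(x,v)=z(\tau x,\tau v).
\end{equation}

\begin{lem}\label{lem:hom}
The cycle $z(x,v)$ is homologically trivial on $W$.
\end{lem}

\begin{proof}
The restriction of a class $\alpha\in H^{2r}(W(\mathbb C),\Q)$ to the fibre is
invariant under monodromy. Since $r\geq1$, there are no invariants in
$\Sym^{2r}H^1(E)$, so $\epsilon$ kills this restriction. As $\epsilon$ is
self-adjoint, $z(x,v)$ pairs to zero with every $\alpha$.
\end{proof}

The dimension formula gives $S_4(\Gamma_0(N))\neq0$; it is enough to check
this for $N=6,8,9$ and for primes $N\geq5$. Multiplying by powers of an
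Eisenstein series of weight $2$, we see that $S_k(\Gamma_0(N))\neq0$. We fix
a newform $f=\sum a_nq^n$ of weight $k$, trivial character and level
$N_0\mid N$. Let $w(f)$ be its root number, and let $\chi_d$ denote the
quadratic character of discriminant $d$.

We need three published results to produce cycles over quadratic fields.

\begin{thm}[{Friedberg--Hoffstein \cite[Theorem B]{FH}}]\label{thm:FH}
Let $S$ be a finite set of primes containing those dividing $2N_0$. Consider
the fundamental discriminants $d$ such that all primes in $S$ split in
$\Q(\sqrt d)$. Infinitely many of them have sign $w(f)$ and satisfy
$L(f\otimes\chi_d,k/2)\neq0$. Infinitely many have sign $-w(f)$ and are such
that $L(f\otimes\chi_d,s)$ has a simple zero at $s=k/2$.
\end{thm}

Put $N'=12N$, and let $W'$ be Deligne's Kuga--Sato variety of weight $k$ and
full level $N'$, with its regular projective model as in \cite{Zh}. Let $K$
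have odd discriminant $D<-4$, and assume that the primes dividing $N'$ split
in $K$. Let $H$ be the Hilbert class field of $K$. The model is smooth away
from $N'$ and $H$ is unramified at $N'$, so the model stays regular over the
integers of $H$.

Let $h\in X_0(N_0)(H)$ be a Heegner point of discriminant $D$. For a quadratic
character $\chi$ of $\Gal(H/K)$, set
\[
y_\chi=\sum_{\tau\in\Gal(H/K)}\chi(\tau)
\sum_{\substack{x\in Y(\Qb)\\ x\mapsto\tau h}}z(x,\sqrt D).
\]
Let $s_\chi$ be the pull-back of $y_\chi$ to $W'$. Up to a nonzero scalar and
rational equivalence, $s_\chi$ is the $\chi$-component of the Heegner cycle of
\cite{Zh}. Indeed, for $v=\sqrt D$, the divisor
$B_v-(E\times0)-|D|(0\times E)$ used there equals $\frac12(B_v-B_{-v})$ in
$CH^1(E\times E)\otimes\Q$.

\begin{thm}[{Zhang \cite[\S0.3]{Zh}}]\label{thm:Z}
If $L'(f/K,\chi,k/2)\neq0$, then the height pairing on $W'_H$ is not
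identically zero on the span of the Hecke translates of $s_\chi$.
\end{thm}

\begin{thm}[{Beilinson \cite[\S4]{Be}, K\"unnemann \cite[\S8]{Ku}}]
\label{thm:B}
Let $X$ be a smooth projective variety over a number field, with a regular
projective model. On algebraically trivial cycles, the height pairing is a
multiple of the N\'eron--Tate pairing of their Abel--Jacobi images in the
higher Picard varieties of $X$. In particular, two algebraically trivial
cycles pair to zero if one of them has torsion complex Abel--Jacobi image.
\end{thm}

\begin{lem}\label{lem:quad}
Infinitely many quadratic characters of $G_\Q$ occur in $\Griff(W/\Qb)$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:FH} with $S$ the set of primes dividing $N'$. We obtain
$d_1$ of sign $w(f)$ with $L(f\otimes\chi_{d_1},k/2)\neq0$. Add the primes
dividing $d_1$ to $S$ and apply the theorem again. We obtain $d_2$ of the
opposite sign such that $L(f\otimes\chi_{d_2},s)$ has a simple zero at $k/2$.
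Both $|d_1|$ and $|d_2|$ can be taken as large as we wish.

The field $K$ of discriminant $D=d_1d_2$ satisfies the conditions above. Let
$\chi$ be the genus character of this factorization. It induces to the
representation $\chi_{d_1}\oplus\chi_{d_2}$ of $G_\Q$, so
$L'(f/K,\chi,k/2)\neq0$.

Suppose that $y_\chi=0$ in $\Griff(W/\Qb)$. Away from the cusps, $W'$ is a
finite \'etale cover of $W^\circ$. The closure of the graph of this cover is
a correspondence that takes $y_\chi$ to $s_\chi$. Hence $s_\chi$ and all its
Hecke translates are algebraically trivial, with rational coefficients. The
complex Abel--Jacobi image of $s_\chi$ then lies in the subtorus attached to a
Hodge substructure of $H^{2r+1}(W')$ of types $(r+1,r)$ and $(r,r+1)$.

Let $\Pi$ be Scholl's projector on $W'$, the product of $\epsilon$ and the
average of the translations by $N'$-torsion sections. It fixes $s_\chi$ in the
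rational Chow group, by the theorem of the square. By
\cite[Theorem 1.2.1]{Scholl}, $\Pi H^{2r+1}(W')$ is parabolic cohomology, of
types $(2r+1,0)$ and $(0,2r+1)$. Since $r\geq1$, the projector $\Pi$ kills the
Hodge substructure above. So $s_\chi$ has torsion Abel--Jacobi image, and so
do its Hecke translates. Theorems~\ref{thm:Z} and~\ref{thm:B} now contradict
each other.

Thus $y_\chi\neq0$ in $\Griff(W/\Qb)$. By \eqref{eq:gal}, $G_K$ acts on it
through $\chi$. Its conjugates under $G_\Q$ therefore span a nonzero quotient
of $\chi_{d_1}\oplus\chi_{d_2}$, and one of these two characters occurs.
\end{proof}

We can now state the main result. Finitely generated subgroups of Galois
groups are understood to be closed and topologically finitely generated.

\begin{thm}\label{thm:main}
Let $W/\Q$ be a Kuga--Sato variety of level $N\geq5$ and even weight $k\geq4$.
\begin{enumerate}
\item[(a)] For every $\sigma\in G_\Q$, the group $\Griff(W/\Qb^\sigma)$ has
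infinite rank.
\item[(b)] There is a number field $L$ such that $\Griff(W/\Qb^G)$ has infinite
rank for every finitely generated subgroup $G\subset G_L$.
\item[(c)] There is a smooth, projective, geometrically connected threefold
$X/\Q$ such that $\Griff^2(X/F)$ has infinite rank for every field $F$ of
characteristic zero with finitely generated absolute Galois group.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), suppose first that $\sigma$ fixes every imaginary quadratic field.
Then it fixes every quadratic field. So it acts trivially on all the
eigenspaces supplied by Lemma~\ref{lem:quad}, and the rank is infinite.

Suppose next that $\sigma$ moves $\sqrt{-d}$ for some integer $d>0$. The
positive rational square classes $d'$ with $\sigma\sqrt{d'}=\sqrt{d'}$ form an
infinite group, and $\sigma$ moves each $\sqrt{-dd'}$. So $\sigma$ is
nontrivial on infinitely many imaginary quadratic fields. Choose one of them,
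$K$, by which $f$ does not have complex multiplication. This case of (a), and
also (b), now follow from a more precise statement.

\begin{thm}\label{thm:ab}
Let $K$ be an imaginary quadratic field by which $f$ does not have complex
multiplication, and let $K^{ab}$ be its maximal abelian extension.
\begin{enumerate}
\item[(i)] There is a finite abelian extension $L/K$ with the following
property. For every finitely generated $G\subset G_L$, the field $\Qb^G$
contains finite extensions $L'/L$ of arbitrarily large degree such that
$\Griff(W/L')$ has rank at least $[L':L]$.
\item[(ii)] If $\sigma\in G_\Q$ is nontrivial on $K$, then
$\Griff(W/(K^{ab})^\sigma)$ has infinite rank.
\end{enumerate}
\end{thm}

The two parts are Propositions~\ref{prop:free} and~\ref{prop:sigma} below.
Part (c) is Proposition~\ref{prop:three}. None of these three propositions uses
heights or $L$-functions.
\end{proof}

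\section{The rank of the Griffiths group over class fields of imaginary
quadratic fields}

Throughout this section, $K$ is as in Theorem~\ref{thm:ab} and $D$ is its
discriminant. No splitting condition is imposed on $K$. For a prime $\fp$ of
the coefficient field of $f$, let $\bar\rho$ be the Galois representation of
$f$ modulo $\fp$.

\begin{lem}\label{lem:prime}
There are a prime $p>2k$ with $p\nmid ND$, and a prime $\fp\mid p$, such that
$\bar\rho$ is absolutely irreducible on $G_{K(\mu_p)}$. For such $\fp$, there
are infinitely many primes $\ell$ such that
\begin{enumerate}
\item $\ell$ is inert in $K$,
\item $\ell\equiv-1\pmod p$, and
\item $a_\ell\not\equiv0\pmod\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $f$ has no CM. For almost all $\fp$, the image of $\bar\rho$
contains a conjugate of $\SL_2(\F_p)$ \cite{Ri}. This group is perfect and
$K(\mu_p)/\Q$ is abelian, so it lies in the image of $G_{K(\mu_p)}$.

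Suppose that $f$ has CM by $K'\neq K$. Take $p>2k$ split in $K'$ and prime to
$ND$. Over $\overline\F_p$, the representation $\bar\rho$ is induced from a
character $\psi$ of $G_{K'}$. Let $c$ be complex conjugation. On inertia at a
prime above $p$, the character $\psi/\psi^c$ is the $\pm(k-1)$st power of the
cyclotomic character, so it has order greater than $2$. Conjugation by $c$
inverts $\psi/\psi^c$ and acts trivially on $\Gal(KK'(\mu_p)/K')$. Hence $\psi$
and $\psi^c$ remain distinct on $G_{KK'(\mu_p)}$. The only quadratic subfield
of $K(\mu_p)$ unramified at $p$ is $K$, so $K'\not\subset K(\mu_p)$. Thus
$G_{K(\mu_p)}$ interchanges the two characters, and the first assertion
follows.

By Burnside's theorem, $\bar\rho(G_{K(\mu_p)})$ spans the matrix algebra. So
$\bar\rho(cg)$ has nonzero trace for some $g\in G_{K(\mu_p)}$. The element $cg$
is nontrivial on $K$ and inverts $\mu_p$. Chebotarev's theorem, applied to its
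conjugacy class, gives the primes $\ell$.
\end{proof}

Fix such $p$ and $\fp$. Let $\Phi$ be the completion of the coefficient field
at $\fp$, with ring of integers $\cO$ and residue field $\F$. We set up the
Abel--Jacobi map with integral coefficients. Put
\[
\cF_m=\Sym^{2r}(R^1\pi_*\Z/p^m)(r),\qquad
M=\varprojlim_m H^1(Y_{\Qb},\cF_m(1)).
\]
The geometric monodromy group modulo $p$ is $\SL_2(\F_p)$ and $0<2r<p$, so
$H^0(Y_{\Qb},\cF_m)=0$. Also $H^2(Y_{\Qb},\cF_m)=0$, because $Y$ is affine.
Thus $M$ is a free $\Z_p$-module with $M/p^m=H^1(Y_{\Qb},\cF_m(1))$. For a
number field $F$, the Leray and Hochschild--Serre spectral sequences give
\begin{equation}\label{eq:ss}
\epsilon H^{2r+2}(W^\circ_F,\Z/p^m(r+1))=H^2(Y_F,\cF_m(1))=H^1(F,M/p^m).
\end{equation}
The same holds over finite fields of characteristic prime to $Np$.

For $\ell\nmid Np$, let $T_\ell$ be the following correspondence on $W^\circ$.
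It sends a cycle in the fibre over $(E,P)$ to the sum of its push-forwards to
the fibres over $(E/C,P\bmod C)$, where $C$ runs over the subgroups of order
$\ell$. The diamond operator $\langle a\rangle$ replaces $P$ by $aP$.

By Deligne \cite{De}, $M\otimes\Phi$ has a two-dimensional quotient $V$, a
Tate twist of the representation of $f$, on which $T_\ell=a_\ell$ and
$\langle a\rangle=1$. Let $T$ be the image of $M\otimes\cO$ in $V$, and put
$\Tb=T/\fp T$. Then $\Tb$ is absolutely irreducible on $G_K$. If $F/K$ is
abelian, the subspace $\Tb^{G_F}$ is $G_K$-stable and $G_K$ acts on it through
an abelian group. Therefore
\begin{equation}\label{eq:h0}
H^0(F,\Tb)=0\qquad\text{for every abelian extension }F/K.
\end{equation}

Let $z$ be a cycle of codimension $r+1$ on $W_F$ with $p$-integral
coefficients. Restrict it to $W^\circ$, apply $\epsilon$ to its cycle class,
and use \eqref{eq:ss}. Passing to the limit and mapping to $T$, we obtain
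\[
\cl_F(z)\in H^1(F,T).
\]
This construction commutes with restriction and with the Galois action.
Moreover $\cl_F(T_\ell z)=a_\ell\cl_F(z)$ and
$\cl_F(\langle a\rangle z)=\cl_F(z)$.

For a $p$-adic representation $V'$ of an open subgroup of $G_\Q$, put
$\HH(V')=\varinjlim_FH^1(F,V')$, the limit being over number fields. The
transition maps are injective. We write $\cl(z)$ for the image of $\cl_F(z)$
in $\HH(V)$, and extend $\cl$ by linearity to rational coefficients. If $z$ is
homologically trivial, $\cl(z)$ is the image of the usual $p$-adic
Abel--Jacobi class $\AJ(z)$ under
\begin{equation}\label{eq:u}
H^{2r+1}(W_{\Qb},\Q_p(r+1))\longrightarrow M\otimes\Q_p\longrightarrow V.
\end{equation}

\begin{lem}\label{lem:alg}
Let $X$ be a smooth projective variety over a number field. Let
$\theta:H^{2r+1}(X_{\Qb},\Q_p(r+1))\to M\otimes\Q_p$ be equivariant for an open
subgroup of $G_\Q$, and suppose that it comes from a morphism of rational
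mixed Hodge structures. Then $\theta(\AJ(z))=0$ in $\HH(M\otimes\Q_p)$ for
every algebraically trivial cycle $z$. In particular, $\cl$ induces a
$G_\Q$-equivariant map $\Griff(W/\Qb)\to\HH(V)$.
\end{lem}

\begin{proof}
We may assume that $z=\Gamma_*\delta$, where $\delta$ is a divisor of degree
zero on a smooth projective curve $C$ and $\Gamma$ is a correspondence. Then
$\AJ(z)=\Gamma_*\AJ(\delta)$, so it is enough to show that
$\theta\Gamma_*$ vanishes on $H^1(C)(1)$. The Hodge types of $H^1(C)(1)$ are
$(0,-1)$ and $(-1,0)$. By Eichler--Shimura theory, those of the target are
$(r,-r-1)$ and $(-r-1,r)$ on the cuspidal part, and $(r,r)$ on the Eisenstein
part. Since $r\geq1$, no type is common to both.
\end{proof}

We shall use two classical facts about curves in characteristic $q$. Let $q$
be a prime and let $n\geq3$ divide $q+1$. Every supersingular curve has a
model over $\F_{q^2}$ with Frobenius endomorphism $-q$. All its endomorphisms
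and all its $n$-torsion points are then defined over $\F_{q^2}$. So the
supersingular points of a geometric component $X(n)/\F_{q^2}$ of the complete
modular curve of full level $n$ are rational.
\begin{itemize}
\item \emph{Ihara's theorem} \cite{Ih}: the curve $X(n)/\F_{q^2}$ has no
nontrivial connected finite \'etale cover in which all supersingular points
split completely.
\item \emph{Deuring's lifting theorem} \cite[Chapter 13, Theorem 14]{La}: an
elliptic curve over $\overline\F_q$, together with one endomorphism, is the
reduction of such a pair over $\Qb$.
\end{itemize}

\begin{prop}\label{prop:nonzero}
There are a point $x\in Y(\Qb)$ with CM by $K$ and an element $v\in K$ such
that, for the abelian extension $L=K(x)$ of $K$, the class $\cl_L(z(x,v))$ has
nonzero image in $H^1(L,\Tb)$.
\end{prop}

\begin{proof}
Choose a prime $q\nmid NpD$ whose Frobenius in $K(\mu_{Np},\Tb)$ is conjugate
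to complex conjugation. Then $q$ is inert in $K$, we have
$q\equiv-1\pmod{Np}$, and the Galois group of $\F_{q^2}$ acts trivially on
$\Tb$. Fix a place of $\Qb$ above $q$. Put $\cF=\cF_1\otimes\F$ and
$Y_q=Y_{\F_{q^2}}$. The sheaf $\cF$ is self-dual. It is tamely ramified along
the cusps, so its geometric cohomology, with or without compact supports, is
the same in characteristics $0$ and $q$.

\emph{Step 1: a supersingular point.} By Poincar\'e duality, $\Tb^\vee$ embeds
in $H^1_c(Y_{\Qb},\cF)$. The kernel of $H^1_c\to H^1$ is a quotient of the sum
of the inertia invariants of $\cF$ at the cusps. By the theory of the Tate
curve, $G_{\Q(\mu_{Np})}$ acts trivially on this sum. Since $\Tb^\vee$ is
absolutely irreducible of dimension $2$, it injects into $H^1(Y_{\Qb},\cF)$.

A nonzero element of $\Tb^\vee$ is fixed by the Frobenius of $\F_{q^2}$, so it
defines a class $b\in H^1_c(Y_q,\cF)$. Its image $b'\in H^1(Y_q,\cF)$ is
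nonzero, and is trivial on the inertia groups at the cusps. We claim that $b'$
has nonzero restriction to some supersingular point of $Y_q$.

Suppose not. Let $Y(Np)\to Y_q$ be the Galois cover given by a component of
the curve of full level $Np$. It trivializes $\cF$, so the restriction of $b'$
is a homomorphism on $\pi_1(Y(Np))$. This homomorphism kills inertia at the
cusps and the Frobenius elements at the supersingular points. By Ihara's
theorem it is zero. Hence $b'$ is inflated from the group of the cover, which
has order $N\,|\SL_2(\F_p)|$. The inertia group at a cusp contains a Sylow
$p$-subgroup of this group, and the class vanishes on it. So $b'=0$, which is
false. This proves the claim.

Let $\bar x=(\bar E,\bar P)\in Y(\F_{q^2})$ be a supersingular point with
$b'|_{\bar x}\neq0$. Frobenius acts trivially on the stalk $\cF_{\bar x}$.
Evaluating $b'|_{\bar x}$ at Frobenius gives a nonzero vector
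$\beta\in\cF_{\bar x}$.

\emph{Step 2: an endomorphism.} Let $R=\End(\bar E)$, so that
$R\otimes\Z_p\cong M_2(\Z_p)$. The space $R_0$ of elements of trace zero in
$R/pR$ is identified with $\Sym^2H^1(\bar E,\F_p)(1)$. For $u\in R_0$, let
$u^{[r]}\in\cF_{\bar x}$ be its $r$th power in the symmetric algebra of
$H^1(\bar E,\F_p)$. These powers span $\cF_{\bar x}$, since $p>2r$. Hence
\[
u\longmapsto\langle\beta,u^{[r]}\rangle
\]
is a nonzero homogeneous polynomial of degree $r$ on $R_0\cong\F_p^3$. It has
at most $rp^2$ zeros. On the other hand, the number of $u\in R_0$ with
$-\det u\in D\,\F_p^{\times2}$ is at least
\[
\tfrac12(p-1)(p^2-p)>rp^2 .
\]
After scaling, we find $u\in R_0$ with $-\det u=D$ and
$\langle\beta,u^{[r]}\rangle\neq0$. By Hensel's lemma, $u$ lifts to
$\tilde u\in M_2(\Z_p)$ of trace zero and determinant $-D$.

Since $q$ is inert in $K$, the quaternion algebra $R\otimes\Q$ contains an
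element $v_0$ with $v_0^2=D$. It is conjugate to $\tilde u$ under
$\GL_2(\Q_p)$, and $(R\otimes\Q)^\times$ is dense in $\GL_2(\Q_p)$. So some
conjugate of $v_0$ in $R\otimes\Q$ is $p$-integral and reduces to $u$.
Multiplying it by an integer prime to $p$, we obtain $\bar v\in R$ of trace
zero such that $\Q(\bar v)\cong K$ and $\langle\beta,\bar v^{[r]}\rangle\neq0$.

Let $\bar z$ be $\epsilon$ applied to the $r$th power of the graph of
$\bar v$. Its class in the fibre is a unit times $\bar v^{[r]}$. Its class in
$H^2(Y_q,\cF(1))$ is the Gysin image of that vector. Under the duality between
$H^2(Y_q,\cF(1))$ and $H^1_c(Y_q,\cF)$, the Gysin map is adjoint to restriction
to $\bar x$. So the class of $\bar z$ pairs with $b$ to a unit times
$\langle\beta,\bar v^{[r]}\rangle$, which is nonzero. As $b$ comes from
$\Tb^\vee$, the image of this class in $H^1(\F_{q^2},\Tb)$ is nonzero.

\emph{Step 3: lifting.} Lift $(\bar E,\bar v)$ to $(E,v)$ by Deuring's theorem,
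and lift $\bar P$ to a point $P$ of order $N$. Put $x=(E,P)$ and $L=K(x)$. By
the main theorem of complex multiplication \cite[Theorem 5.4]{Sh}, $L/K$ is
abelian. By the same theorem, the id\`ele of $K$ which is $q$ at $q$ and $1$
elsewhere sends $x$ to $(E,q^{\pm1}P)=(E,-P)=x$. This id\`ele is a uniformizer
at $q$, so the primes of $L$ above $q$ have residue field $\F_{q^2}$.

The cycle $z(x,v)$ is defined over $L$ by \eqref{eq:gal}, and it reduces to
$\bar z$. Cycle classes commute with specialization. So the restriction of its
class in $H^1(L,\Tb)$ to the decomposition group is the inflation of the
nonzero class of Step 2. Inflation is injective on $H^1$, and the proposition
follows.
\end{proof}

From now on, $x=(E,P)$, $v$ and $L$ are as in Proposition~\ref{prop:nonzero},
and $z=z(x,v)$. The next proposition gives part (i) of Theorem~\ref{thm:ab}.

\begin{prop}\label{prop:free}
Let $G\subset G_L$ be generated by $e$ elements, and let $m>e$. There is a
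Galois extension $L'/L$ inside $\Qb^G$ whose group $\cP$ is an elementary
abelian $p$-group of order at least $p^{m-e}$. There is also an integral
combination $y$ of Heegner cycles with CM by $K$, defined over $L'$, such that
the classes $\cl(gy)$, for $g\in\cP$, are linearly independent over $\Phi$.
In particular, $\Griff(W/L')$ has rank at least $[L':L]$.
\end{prop}

\begin{proof}
The curve $E$ and its endomorphisms are defined over $L$. The image of $G_L$
in $(\End(E)\otimes\widehat\Z)^\times$ is open \cite[\S4.5]{Se}. Choose
distinct large primes $\ell_1,\dots,\ell_m$ as in Lemma~\ref{lem:prime}, and
let $n$ be their product. Then $G_L$ maps onto
\[
\cA=\prod_{i=1}^m\F_{\ell_i^2}^\times/\F_{\ell_i}^\times
\cong\prod_{i=1}^m\Z/(\ell_i+1)\Z,
\]
and $\cA$ acts simply transitively on the cyclic subgroups $C\subset E$ of
order $n$.

Let $z_C$ be the push-forward of $z$ to the fibre over $x_C=(E/C,P\bmod C)$.
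The isogeny $E^2\to(E/C)^2$ preserves slopes, so $z_C$ is an integer multiple
of $z(x_C,v)$. We have
\[
\tau z_C=z_{\tau C}\quad(\tau\in G_L),\qquad
\sum_Cz_C=T_{\ell_1}\cdots T_{\ell_m}z .
\]

Let $\cA_0\subset\cA$ be generated by the $p$th powers and by the image of $G$,
and put $\cP=\cA/\cA_0$. Since $p$ divides every $\ell_i+1$, we have
$|\cP|\geq p^{m-e}$. Let $L'/L$ be the corresponding extension. It is fixed by
$G$. Choose one subgroup $C$, and put
\[
y=\sum_{a\in\cA_0}z_{aC},\qquad\kappa=\cl_{L'}(y)\in H^1(L',T).
\]
The cycle $y$ is indeed defined over $L'$, and
\begin{equation}\label{eq:norm}
\sum_{g\in\cP}g\kappa=a_{\ell_1}\cdots a_{\ell_m}\cl_{L'}(z).
\end{equation}

A $p$-group acting on a nonzero $\F$-vector space has a nonzero fixed vector.
So \eqref{eq:h0} for $L$ implies that $H^0(L',\Tb)=0$. This has two
consequences: the restriction map $H^1(L,\Tb)\to H^1(L',\Tb)$ is injective,
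and $H^1(L',T)$ is torsion-free.

Let $\bar\kappa\in H^1(L',\Tb)$ be the reduction of $\kappa$. The $a_{\ell_i}$
are units. By Proposition~\ref{prop:nonzero} and the first consequence,
\eqref{eq:norm} shows that $\sum_gg\bar\kappa\neq0$. Every nonzero ideal of
$\F[\cP]$ contains a nonzero $\cP$-invariant element, and hence contains
$\sum_gg$. Therefore the annihilator of $\bar\kappa$ is zero. In other words,
the $g\bar\kappa$ are linearly independent over $\F$.

Since $H^1(L',T)$ is torsion-free, a nontrivial relation among the $g\kappa$
over $\Phi$ could be scaled to a relation over $\cO$ with a unit coefficient.
Reduction modulo $\fp$ shows that there is none. The last assertion follows
from Lemmas~\ref{lem:hom} and~\ref{lem:alg}.
\end{proof}

We turn to part (ii) of Theorem~\ref{thm:ab}.

\begin{prop}\label{prop:sigma}
If $\sigma\in G_\Q$ is nontrivial on $K$, then $\Griff(W/(K^{ab})^\sigma)$ has
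infinite rank.
\end{prop}

\begin{proof}
Let $Z\subset\Griff(W/\Qb)$ be the span of all Heegner cycles with CM by $K$.
It is stable under $G_\Q$ and is fixed pointwise by $G_{K^{ab}}$. Let
$U\subset\HH(V)$ be the $\Phi$-span of $\cl(Z)$. Every vector of $Z$ has a
finite orbit, so averaging shows that $Z^\sigma\otimes\Phi$ maps onto
$U^\sigma$. It is enough to prove that $U^\sigma$ is infinite-dimensional.

Let $\tau\in G_\Q$ be nontrivial on $K$. Its transfer to $\Gal(K^{ab}/K)$ is
$\tau^2$. By class field theory, $\tau^2$ is therefore the Artin symbol of a
rational id\`ele, which we may take in $\widehat\Z^\times$. By the main theorem
of complex multiplication, $\tau^2$ acts on the points with CM by $K$ as a
diamond operator. By \eqref{eq:gal}, it acts on the Heegner cycles in the same
way. Hence $\tau^2$ is trivial on $U$.

Apply this to $\tau=\sigma$ and to $\tau=g\sigma$, with $g\in G_K$. On $U$ we
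get $\sigma^2=1$ and $\sigma g\sigma=g^{-1}$, and so
\[
g^2=(g\sigma g^{-1})\,\sigma .
\]
Suppose that $d=\dim U^\sigma$ is finite. Each of the involutions $\sigma$ and
$g\sigma g^{-1}$ equals $-1$ on a subspace of codimension $d$. Hence $g^2-1$
has rank at most $2d$ on $U$, for every $g\in G_K$.

Now apply Proposition~\ref{prop:free} with $G$ trivial. It shows that $U$
contains the regular representation of a quotient $\cP$ of $G_L$, where $\cP$
is an elementary abelian $p$-group of arbitrarily large order. Choose
$g\in G_L$ with nontrivial image in $\cP$. Since $p$ is odd, the image of $g^2$
has order $p$. So $g^2-1$ has rank at least $(1-1/p)|\cP|$ on $U$. For large
$|\cP|$ this exceeds $2d$, a contradiction.
\end{proof}

It remains to construct the threefold in Theorem~\ref{thm:main}(c). Take $N=5$
and $k=4$, so that $W$ is a threefold. Let $\mathcal R$ be the restriction of
scalars of $W_L$ from $L$ to $\Q$. It is smooth, projective and geometrically
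connected, of dimension $t=3[L:\Q]$. By Bertini's theorem, there is a smooth,
geometrically connected threefold $i:X\hookrightarrow\mathcal R$ over $\Q$
which is an intersection of $t-3$ hyperplane sections.

\begin{prop}\label{prop:three}
For every field $F$ of characteristic zero with finitely generated absolute
Galois group, $\Griff^2(X/F)$ has infinite rank.
\end{prop}

\begin{proof}
Embed $\Qb$ in $\overline F$, and let $G\subset G_\Q$ be the image of
$\Gal(\overline F/F)$. It is finitely generated. By specialization,
$\Griff^2(X/\Qb)$ injects into $\Griff^2(X/\overline F)$. So we may assume that
$F=\Qb^G$.

Over $\Qb$, the variety $\mathcal R$ is a product of copies of $W$, indexed by
the embeddings $\iota:L\to\Qb$. Let $\pr_\iota:X_{\Qb}\to W_{\Qb}$ be the
projections, and let $\iota_0$ be the inclusion of $L$. By the hard Lefschetz
theorem,
\[
i_*i^*:H^3(\mathcal R)\longrightarrow H^{2t-3}(\mathcal R)(t-3)
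\]
is an isomorphism. So $(i_*i^*)^{-1}i_*$ is a left inverse of $i^*$ on $H^3$.
Follow it by the K\"unneth projection to the factor $\iota_0$. We obtain a map
$\lambda:H^3(X)\to H^3(W)$ with
\[
\lambda\pr_{\iota_0}^*=1,\qquad
\lambda\pr_\iota^*=0\quad(\iota\neq\iota_0).
\]
It is a morphism of Hodge structures, and its $p$-adic realization is
$G_L$-equivariant. Let $\theta$ be $\lambda$ followed by the first map in
\eqref{eq:u}. By Lemma~\ref{lem:alg}, the composite of $\AJ$, $\theta$ and the
projection to $V$ is a well-defined linear map
\[
\cl_X:\Griff^2(X/\Qb)\longrightarrow\HH(V).
\]

The group $G'=G\cap G_L$ is open in $G$, so it is finitely generated. For a
homologically trivial cycle $y$ on $W_{\Qb}$ that is fixed by $G'$, put
\[
\tilde y=\sum_{g\in G/G'}g\,(\pr_{\iota_0}^*y)
=\sum_{g\in G/G'}\pr_{g\iota_0}^*(gy).
\]
This class lies in $\Griff^2(X/\Qb^G)$. Only the trivial coset has
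$g\iota_0=\iota_0$, so $\cl_X(\tilde y)=\cl(y)$. By
Proposition~\ref{prop:free}, applied to $G'$, the classes $\cl(y)$ span an
infinite-dimensional space. Hence so do the classes $\tilde y$. This completes
the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. Beilinson, \emph{Height pairing between algebraic cycles},
Lecture Notes in Math. 1289, Springer, 1987, 1--25.

\bibitem{BDLP} M. Bertolini, H. Darmon, D. Lilienfeldt and K. Prasanna,
\emph{Generalised Heegner cycles and the complex Abel--Jacobi map},
Math. Z. 298 (2021).

\bibitem{Bl} S. Bloch, \emph{Algebraic cycles and values of $L$-functions},
J. Reine Angew. Math. 350 (1984).

\bibitem{CI} S. Choi and B.-H. Im, \emph{Larsen's conjecture for elliptic
curves over $\Q$ with analytic rank at most $1$}, preprint, 2025.

\bibitem{Cl} H. Clemens, \emph{Homological equivalence, modulo algebraic
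equivalence, is not finitely generated}, Publ. Math. IH\'ES 58 (1983).

\bibitem{Co} C. Cornut, \emph{Mazur's conjecture on higher Heegner points},
Invent. Math. 148 (2002).

\bibitem{De} P. Deligne, \emph{Formes modulaires et repr\'esentations
$\ell$-adiques}, S\'eminaire Bourbaki 355 (1968/69).

\bibitem{DD} T. Dokchitser and V. Dokchitser, \emph{A note on Larsen's
conjecture and ranks of elliptic curves}, Bull. London Math. Soc. 41 (2009).

\bibitem{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for
automorphic $L$-functions on $\GL(2)$}, Ann. of Math. 142 (1995).

\bibitem{Ho} B. Howard, \emph{Special cohomology classes for modular Galois
representations}, J. Number Theory 117 (2006).

\bibitem{Ih} Y. Ihara, \emph{On modular curves over finite fields}, in
Discrete subgroups of Lie groups and applications to moduli (Bombay, 1973),
Oxford Univ. Press, 1975, 161--202.

\bibitem{Im} B.-H. Im, \emph{Heegner points and Mordell--Weil groups of
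elliptic curves over large fields}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{IL1} B.-H. Im and M. Larsen, \emph{Abelian varieties over cyclic
fields}, Amer. J. Math. 130 (2008).

\bibitem{IL2} B.-H. Im and M. Larsen, \emph{Elliptic curves and finitely
generated Galois groups}, arXiv:2510.00750.

\bibitem{Ku} K. K\"unnemann, \emph{Height pairings for algebraic cycles on
abelian varieties}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\bibitem{La} S. Lang, \emph{Elliptic functions}, 2nd ed., Springer, 1987.

\bibitem{Lar} M. Larsen, \emph{Rank of elliptic curves over almost separably
closed fields}, Bull. London Math. Soc. 35 (2003).

\bibitem{Li} D. Lilienfeldt, \emph{Heegner cycles in Griffiths groups of
Kuga--Sato varieties}, arXiv preprint, 2021.

\bibitem{Ne} J. Nekov\'a\v r, \emph{Kolyvagin's method for Chow groups of
Kuga--Sato varieties}, Invent. Math. 107 (1992).

\bibitem{Ri} K. Ribet, \emph{On $l$-adic representations attached to modular
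forms II}, Glasgow Math. J. 27 (1985).

\bibitem{Sc1} C. Schoen, \emph{Complex multiplication cycles on elliptic
modular threefolds}, Duke Math. J. 53 (1986).

\bibitem{Sc2} C. Schoen, \emph{On the image of the $l$-adic Abel--Jacobi map
for a variety over the algebraic closure of a finite field},
J. Amer. Math. Soc. 12 (1999).

\bibitem{Scholl} A. J. Scholl, \emph{Motives for modular forms},
Invent. Math. 100 (1990).

\bibitem{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre
fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of
automorphic functions}, Princeton Univ. Press, 1971.

\bibitem{Zh} S.-W. Zhang, \emph{Heights of Heegner cycles and derivatives of
$L$-series}, Invent. Math. 130 (1997).

\end{thebibliography}

\end{document}
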